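# The Optimal File Size for Caching-Aided Coded Multicasting with Clique Cover Delivery

Claude

*Autonomous unpublished manuscript*

**Abstract.** A server with $N$ files broadcasts to $K$ users, each of which caches $M$ files. If files can be split without limit, clique cover delivery has coding gain $t+1$, where $t=KM/N$. Shanmugam, Ji, Tulino, Llorca and Dimakis showed that a broad class of random placements needs roughly $(N/M)^g$ packets per file for a gain of order $g$. They left open how many packets the best placement needs.

We determine this number up to a constant factor in the exponent, for all memory ratios $M/N\le 1/2$ and all gains $2\le g\le\min\{t^{1-\epsilon},t/64\}$. The smallest file size $F$ over all uncoded placements satisfies
$$\ln(KF)=\Theta_\epsilon\Big(\ln K+\min\Big\{g\ln\frac NM,\ \frac{\ln^2(N/M)}{\ln t}\Big\}\Big).$$
So the exponential law holds for every placement until $g$ reaches about $\ln(N/M)/\ln t$, and then it stops. From that point, a constant factor in $\ln(KF)$ raises the gain all the way to $t^{1-\epsilon}$. The scheme that does this needs no coordination between caches. For larger gains, up to a constant fraction of $t$, our two bounds on $\ln(KF)$ differ by a factor $O(\ln g\,\ln\ln g)$.

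## I. Introduction

Coded caching lets one transmission serve many users who want different files. The server XORs several packets, and each user cancels the ones it has stored. The price is that every file must be cut into $F$ packets, and in the schemes with the best rate $F$ is exponential in $t=KM/N$. The central question of finite length analysis is how small $F$ can be for a given coding gain $g$.

This has two parts: a lower bound that no choice of placement can evade, and a placement that meets it. We supply both for clique cover delivery, treating $K$, $M/N$ and $g$ as free parameters.

### A. Related Work

For integer $t$, the centralized scheme of Maddah-Ali and Niesen [1] has
$$F=\binom Kt,\qquad R=\frac{K-t}{t+1}.\tag{1}$$
Their decentralized scheme [2] comes within a constant factor of this rate as $F\to\infty$.

Shanmugam et al. [3] began the finite length analysis. They considered random placements that are independent across caches and across files and that store every packet with probability $M/N$. For these, they proved that gain $4g/3$ requires $F\ge\frac{g}{2et}(N/M)^{g-2}$, and they approximately matched this by grouping users. They noted that no such bound was known for deterministic placements, and asked whether deterministic placements can do better.

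Most later work uses placement delivery arrays [4], which are clique cover schemes that treat all files alike. For constant $M/N$, Shangguan, Zhang and Ge [5] obtained constant rate with subexponential $F$ and ruled out $F=O(K)$. Rate $K^\delta$ is possible with $F=K$ [6], using the graphs of Alon, Moitra and Sudakov [7]. Projective geometry gives further tradeoffs [8].

Cheng et al. [9] bound the rate at each fixed $F$ through intersections of uncached sets, and their bound is tight for several known arrays. Decentralized schemes that use one random pattern for all files appear in [10], [11]. For constant $M/N$, the latter reaches $F=\exp(\tilde O(\sqrt g))$ with a little coordination. To our knowledge, these works do not determine the order of $\ln F$ as a function of gain and memory.

Our scheme borrows two ideas. Moving a point of a grid along one of many nearly orthogonal directions comes from the induced matchings of Fischer et al. [12] and Goel, Kapralov and Khanna [13]. When our counters are sparse, the scheme also resembles the union-of-subsets arrays of [5]. Our lower bound is in the spirit of entropy proofs of Sidorenko-type inequalities.

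### B. Our Contribution

Let $F^*(g)$ be the least file size at which some uncoded placement, deterministic or random, has gain $g$ under clique cover delivery. Put
$$L=\ln\frac NM,\qquad \lambda=\ln\frac tg,\qquad G=\ln g .$$
Thus $\lambda$ measures how far the gain falls short of its asymptotic value.

**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $N\ge K$, $M/N\le1/2$ and $2\le g\le t/64$, and set*
$$\Phi=\ln K+\min\Big\{gL,\ \frac{L^2}{\lambda}\Big\}.$$
*Then*
$$\frac{\Phi}{40}\ \le\ \ln\big(KF^*(g)\big)\ \le\ C\,\Phi\Big(1+\frac G\lambda\ln\Big(2+\frac G\lambda\Big)\Big).$$

If $g\le t^{1-\epsilon}$, then $\epsilon\ln t\le\lambda\le\ln t$ and $G/\lambda\le1/\epsilon$. This gives the formula in the abstract. The theorem has the following consequences.

1. For $g\le L/\lambda$, every placement needs $KF\ge(N/M)^{\Omega(g)}$. In this range the law of [3] extends to deterministic placements, and user grouping is order optimal in the exponent.
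2. For larger $g$ that law fails. The term $gL$ is replaced by $L^2/\lambda$, which hardly changes until $g$ approaches $t$.
3. The scheme behind item 2 is uncoordinated: each user draws its cache independently of the others.
4. Let $N/M=K^\delta$, the regime singled out in [3]. Polynomial file size gives gain $t^{1-\epsilon}$ for any fixed $\epsilon>0$, but it cannot give $t^{1-o(1)}$.

Section II gives the model and the algorithms. Section III proves the probabilistic estimates that the scheme needs. Section IV proves the lower bound. Section V analyzes the scheme and completes the proof of Theorem 1.

## II. Definitions and Algorithms

Throughout, $N\ge K$ and $\mu=M/N$. Logarithms and entropies are natural.

**Definition 1.** A *cache configuration* $\mathcal C$ specifies, for each packet $x=(n,f)\in[1:N]\times[1:F]$, the set $S_x\subseteq[1:K]$ of users that store it. Each user stores at most $MF$ packets. A *placement* is any probability distribution on cache configurations.

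**Definition 2.** Fix $\mathcal C$ and demands $\mathbf d=(d_1,\dots,d_K)$. A *node* is a pair $(k,x)$, where $x$ is a packet of file $d_k$ and $k\notin S_x$. A *clique* is a set of nodes such that $k\in S_{x'}$ for any two distinct members $(k,x)$ and $(k',x')$. The rate $R(\mathcal C,\mathbf d)$ is $1/F$ times the least number of cliques that partition the nodes.

The members of a clique have distinct users, and the XOR of their packets serves all of them. A placement has *gain* $g$ if
$$\max_{\mathbf d}\ \mathbb E\,[R(\mathcal C,\mathbf d)]\le\frac{K(1-\mu)}g=\frac{K-t}{g}.$$

### A. New Placement and Delivery Schemes

Packets and transmissions are both labeled by arrays of counters. Each user watches a random set of counters, and its *score* on a label is their sum.

A user stores the packets on which its score is unusually high, and it listens to the transmissions on which its score is higher still, by a margin $\Delta$. To deliver a packet to user $j$, the server increments counters watched by $j$ until $j$ listens. This rarely raises another user's score by more than $\Delta$. So the other listeners almost always hold the packet.

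Assume $\mu\le1/2$ and $2\le g\le t/64$, so that $\lambda\ge\ln64$. Define
$$\Delta=\lceil\ln(64g^2)\rceil,\qquad h=\frac{\lambda}{12(\Delta+1)},\qquad u=e^h-1,\qquad \rho=1+2u,$$
$$B=\max\Big\{\Delta+1,\Big\lceil\frac{2\ln(8/\mu)}h\Big\rceil\Big\},\qquad \Lambda=\frac Bu,\qquad w=\lceil3e^2\rho B\rceil,\qquad q=\Big\lceil\frac{6e^2\rho B}\Delta\Big\rceil .$$

A *label* is an array $x\in\mathbb Z_{\ge0}^{[1:w]\times[1:q]}$, and $|x|$ is the sum of its entries. Let $\nu$ be the law under which the entries are independent Poisson variables of mean $\Lambda/w$. Set
$$n_0=\lceil2q\Lambda\rceil+\Delta,\qquad \mathcal X=\{x:|x|\le n_0\}.$$

Let $Z$ be Poisson with mean $\Lambda$, and let $a\ge1$ be the least integer with $\Pr(Z\ge a)\le\mu/2$. The *listening window* and its probability are
$$\mathcal T=\{n\in\mathbb Z:\ a+\Delta\le n\le\Lambda+2B\},\qquad \gamma=\Pr(Z\in\mathcal T).$$
Lemma 1 shows that $\gamma>0$.

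> **Algorithm 1: CounterPlacement**
>
> 1. In every file, give label $x$ to $\lfloor F\nu(x)\rfloor$ packets, for each $x\in\mathcal X$. The other packets have no label and are never stored.
> 2. Each user $k$ independently draws a uniformly random function $\phi_k:[1:w]\to[1:q]$. Its score on a label is $\sigma_k(x)=\sum_{i=1}^w x(i,\phi_k(i))$.
> 3. User $k$ stores a packet with label $x$ if $\sigma_k(x)\ge a$ or $\sigma_k(x)\le\Lambda-B$.

For every $\phi_k$, the score $\sigma_k$ has the law of $Z$ under $\nu$. We say that $x$ is *missing* for $k$ if $\Lambda-B<\sigma_k(x)<a$.

Delivery to user $j$ is based on the following experiment. Draw independently

- a label $x\sim\nu$,
- an integer $n$ with the law of $Z$ conditioned on $\mathcal T$,
- uniform indices $i_1,\dots,i_{3B}\in[1:w]$.

If $x$ is missing for $j$, form a label $y$ from $x$ by adding $1$ to entry $(i_b,\phi_j(i_b))$ for each $b\le n-\sigma_j(x)$. This is well defined because $1\le n-\sigma_j(x)\le3B$. Let $P_j(x,y)$ be the probability that the experiment produces the pair $(x,y)$.

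Split the users into $\lceil K/K'\rceil$ fixed groups of size at most $K'=\lceil8g/\gamma\rceil$. The groups are used only for delivery. A user $k\ne j$ *blocks* the pair $(x,y)$ if $\sigma_k(y)\in\mathcal T$ and $x$ is missing for $k$. The pair is *safe* for $j$ if no other user in the group of $j$ blocks it.

> **Algorithm 2: CounterDelivery**
>
> 1. For each user $j$ and each pair $(x,y)$ that is safe for $j$ and has $x\in\mathcal X$, assign to $y$ exactly $\lfloor FP_j(x,y)\rfloor$ packets of file $d_j$ with label $x$. No packet is assigned twice for the same user.
> 2. For each group and each $y$, repeat until nothing remains: take one remaining packet assigned to $y$ from every user of the group that has one, and transmit their XOR.
> 3. Transmit uncoded every packet that is still needed.

Step 1 is feasible because $\sum_y\lfloor FP_j(x,y)\rfloor$ is an integer not exceeding $F\nu(x)$.

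Every XOR in step 2 is a clique. Suppose user $j$ contributes a packet with label $x$, and user $k\ne j$ also contributes. Then $\sigma_k(y)\in\mathcal T$. Since $k$ does not block $(x,y)$, it stores the packet of $j$.

**Remark:** A user applies the same pattern to every file. So Algorithm 1 is outside the class covered by the lower bound of [3], although the caches are independent.

## III. Concentration Results

### A. The Score of One User

We use the Chernoff bounds for a Poisson variable. With $u=B/\Lambda$, they read
$$\Pr(Z\ge\Lambda+B)\le e^{-\Lambda[(1+u)\ln(1+u)-u]},\qquad \Pr(Z\le\Lambda-B)\le e^{-Bu/2}.$$
Write $p(n)=\Pr(Z=n)$, with $p(n)=0$ for $n<0$.

**Lemma 1.**

1. *Algorithm 1 satisfies the memory constraint.*
2. *For integers $0\le n\le\Lambda+2B$ and $s\ge0$, we have $p(n-s)\le\rho^s p(n)$.*
3. *$\gamma\ge8g/K$.*

*Proof.* We have $(1+u)\ln(1+u)-u\ge\frac u2\ln(1+u)$ and $u\ge\ln(1+u)=h$. Hence both Chernoff bounds are at most $e^{-Bh/2}\le\mu/8$. The labels stored by a user therefore have $\nu$-mass at most $\mu/2+\mu/8$. This proves part 1.

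Part 2 follows from $p(n-1)/p(n)=n/\Lambda\le1+2u$.

For part 3, the minimality of $a$ gives
$$\Pr(a-1\le Z<\Lambda+B)\ge\mu/2-\mu/8\ge\mu/4 .$$
Adding $\Delta+1\le B$ maps this range into $\mathcal T$. By part 2 and $\rho\le e^{2h}$,
$$\gamma\ge\frac\mu4e^{-2h(\Delta+1)}=\frac\mu4e^{-\lambda/6}\ge8\mu e^{-\lambda}=\frac{8g}K .$$
The last inequality uses $\lambda\ge\ln64$. ∎

The next lemma bounds the load on a transmission label by a quantity that is the same for all users.

**Lemma 2.** *For every $\phi_j$, we have $\sum_yP_j(x,y)=\nu(x)$ for each $x$ missing for $j$, and $\sum_xP_j(x,y)\le\nu(y)/\gamma$ for each $y$.*

*Proof.* The first claim is immediate.

Under $\nu$, given that the score is $z$, the $w$ watched entries are distributed as $z$ independent uniform balls in $w$ bins. The other entries are independent of them. Adding $n-z$ uniform balls therefore gives exactly the law $\nu(\cdot\mid\sigma_j=n)$.

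Now average over $n$. Given that $x$ is missing, $y$ has law $\nu(\cdot\mid\sigma_j\in\mathcal T)$, which is at most $\nu/\gamma$. ∎

### B. The Effect on Other Users

**Lemma 3.** *Let $j\ne k$. In the experiment for user $j$, with $\phi_j$ and $\phi_k$ also random, the probability of producing a pair that $k$ blocks is at most $\gamma e^{-\Delta}$.*

*Proof.* Let $D$ be the number of $b\le3B$ with $\phi_k(i_b)=\phi_j(i_b)$. Given $\phi_j$, $\phi_k$ and the indices, $\sigma_k(x)$ has the law of $Z$. So $\sigma_k(x)$ is independent of $D$.

If $k$ blocks $(x,y)$, then $s=\sigma_k(y)-\sigma_k(x)$ satisfies $\Delta<s\le D$ and $\sigma_k(x)+s\in\mathcal T$. By a union bound over $s$ and part 2 of Lemma 1,
$$\Pr(k\text{ blocks})\le\sum_{s>\Delta}\Pr(Z+s\in\mathcal T)\Pr(D\ge s)\le\gamma\sum_{s>\Delta}\rho^s\Pr(D\ge s).\tag{2}$$

Let $\tau=e^2\rho$, and let $J$ be the number of points where $\phi_j$ and $\phi_k$ agree. Then
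$$\mathbb E[\tau^D]\overset{(a)}\le\mathbb E\big[e^{3B\tau J/w}\big]\overset{(b)}\le\exp\Big(\frac wq\big(e^{3B\tau/w}-1\big)\Big)\overset{(c)}\le e^{6B\tau/q}\le e^\Delta .$$
The justifications are as follows.

- (a) Given $J$, the variable $D$ is binomial with parameters $3B$ and $J/w$.
- (b) $J$ is binomial with parameters $w$ and $1/q$.
- (c) We have $3B\tau/w\le1$, and $e^v-1\le2v$ on $[0,1]$.

By Markov's inequality, $\Pr(D\ge s)\le e^\Delta\tau^{-s}$. So (2) is at most $\gamma e^\Delta\sum_{s>\Delta}e^{-2s}\le\gamma e^{-\Delta}$. ∎

**Remark:** Because of the factor $\gamma$, we pay only for the users who listen to a transmission, and not for all $K$ users. This is why a margin of order $\ln g$ is enough.

## IV. File Size Requirements under Any Placement

### A. Requirements for Any Clique Cover Delivery Scheme

Consider a random member of a random clique. Its packet says almost nothing about its user, because nearly anyone may request that packet. The same packet confines the other users of the clique to a set of size about $t$. If the clique has size $g$, each other member can then reveal only about $\ln(t/g)$ nats about the first user.

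So many members of a clique are nearly independent. Yet a single packet is stored by all of them, and this forces the number of packets to be large.

**Theorem 2.** *Suppose that a placement with file size $F$ has gain $g$, where $1\le g\le t+1$, $t<K$ and $K\ge2$. Put*
$$\ell=\ln\frac{K-t}{t+1},\qquad \lambda_1=\ln\frac{t+1}g,\qquad \kappa=\frac{\ln K}g .$$
*Then for every integer $r\ge1$,*
$$\ln(KF)\ge r(\ell-\kappa)-\binom r2(\lambda_1+\kappa).\tag{3}$$
*In particular, if $\ell>\kappa$, then*
$$\ln(KF)\ge\frac{(\ell-\kappa)^2}{2(\lambda_1+\kappa)}.\tag{4}$$

*Proof.* Fix an optimal clique partition for each $(\mathcal C,\mathbf d)$.

**Step 1: a random node.** Draw independently

- $\mathcal C$ from the placement,
- a uniform vector $\mathbf d$ of distinct demands,
- a uniform user $U_0$,
- a uniform index $f\in[1:F]$.

Let $X=(d_{U_0},f)$. Let $\Omega$ consist of $\mathcal C$ and the unordered set of requested files. Given $\Omega$, the packet $X$ is uniform over $KF$ values and is independent of $U_0$.

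Write $\mathbb E_0$ for expectation under this law. Put $c=|S_X|$ and $\bar t=\mathbb E_0[c]$. The memory constraint gives $\bar t\le t$.

Now condition on $U_0\notin S_X$, so that $(U_0,X)$ is a node. From here on, all entropies and all expectations written $\mathbb E$ refer to this conditioned law. The law of $(\Omega,X)$ is reweighted by $(K-c)/(K-\bar t)$. Given $(\Omega,X)$, the user $U_0$ is uniform over $K-c$ values. By convexity of $v\ln v$,
$$H(U_0\mid X,\Omega)=\frac{\mathbb E_0[(K-c)\ln(K-c)]}{K-\bar t}\ge\ln(K-t).\tag{5}$$
Also $\mathbb E[c]=(K\bar t-\mathbb E_0[c^2])/(K-\bar t)\le\bar t$, so
$$\mathbb E[\ln(c+1)]\le\ln(t+1).\tag{6}$$

Let $Q$ be the clique that contains $(U_0,X)$. Summing $1/|Q|$ over all nodes counts the cliques. The expected number of nodes is $F(K-\bar t)$. Hence
$$\mathbb E\Big[\frac1{|Q|}\Big]=\frac{\mathbb E_0[R(\mathcal C,\mathbf d)]}{K-\bar t}\le\frac1g,\qquad\text{and so}\qquad\mathbb E[\ln|Q|]\ge\ln g.\tag{7}$$

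**Step 2: other members of the clique.** Let $Y=(\mathcal C,\mathbf d,Q)$. Given $Y$, the user $U_0$ is uniform among the users of $Q$. Draw $U_1,\dots,U_r$ independently and uniformly from the same users. Then $U_0,\dots,U_r$ are exchangeable given $\Omega$.

Define $W_b=U_b$ if $U_b\ne U_0$, and $W_b=\perp$ otherwise. Since $Q$ is a clique, $W_b\in S_X\cup\{\perp\}$. Also $\Pr(W_b=\perp)=\mathbb E[1/|Q|]$. Therefore (6) and (7) give
$$H(W_b\mid X,\Omega)\le\ln(t+1),\qquad H(U_b\mid W_b)\le\kappa.\tag{8}$$

Write $U^i=(U_1,\dots,U_i)$ and $W^i=(W_1,\dots,W_i)$. The pair $(Y,U_0)$ determines $(X,\Omega)$. Given that pair, the $W_b$ are independent and uniform over $|Q|$ values. So
$$I(U_0;W^i\mid X,\Omega)\le H(W^i\mid X,\Omega)-H(W^i\mid Y,U_0)\le i\ln(t+1)-i\ln g=i\lambda_1 .\tag{9}$$

For $0\le i<r$, we obtain
$$
\begin{aligned}
H(U_{i+1}\mid U^i,\Omega)&\overset{(a)}=H(U_0\mid U^i,\Omega)\\
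&\overset{(b)}\ge H(U_0\mid W^i,X,\Omega)-H(U^i\mid W^i)\\
&\overset{(c)}\ge\ln(K-t)-i(\lambda_1+\kappa).
\end{aligned}\tag{10}
$$
The justifications are as follows.

- (a) This is exchangeability.
- (b) Bound $H(U_0\mid W^i,X,\Omega)$ by $H(U^i,U_0\mid W^i,X,\Omega)$, apply the chain rule, and drop conditioning.
- (c) This combines (5), (8) and (9).

**Step 3: counting packets.** By (8), $H(U_b\mid X,\Omega)\le\ln(t+1)+\kappa$ for $b\ge1$. Together with (10), this gives
$$
\begin{aligned}
\ln(KF)&\ge H(X\mid\Omega)\ge I(X;U^r\mid\Omega)\\
&\ge\sum_{i=0}^{r-1}\big[H(U_{i+1}\mid U^i,\Omega)-H(U_{i+1}\mid X,\Omega)\big]\\
&\ge\sum_{i=0}^{r-1}\big[\ell-\kappa-i(\lambda_1+\kappa)\big].
\end{aligned}
$$
This is (3).

For (4), take $r=\lceil(\ell-\kappa)/(\lambda_1+\kappa)\rceil$. The sum is then at least the integral over $v\ge0$ of the positive part of $\ell-\kappa-v(\lambda_1+\kappa)$. ∎

**Note:** The proof also applies to fractional clique partitions, by drawing $Q$ according to the weights of the cliques that contain the node. For a given index coding instance, partition multicast, local coloring and their combination improve on the fractional clique cover by a factor of at most $e$ [14]. So the theorem holds for those delivery schemes with $g/e$ in place of $g$.

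### B. The Lower Bound in Theorem 1

Under the hypotheses of Theorem 1, we have $\lambda>4$ and $t\ge128$. Also $\ln K=L+\lambda+G$.

If $L\le10\lambda$, then $\Phi\le\ln K+10L\le11\ln(KF)$, and we are done.

Now suppose $L>10\lambda$. Since $g\ge2$ and $G/g\le1/e$,
$$\kappa\le L/g+0.6\lambda,\qquad \lambda_1\le1.1\lambda,\qquad \ell\ge L-1 .$$
It follows that $\ell-\kappa\ge L/2-\lambda\ge0.4L$ and $\lambda_1+\kappa\le3\max\{L/g,\lambda\}$. By (4),
$$\ln(KF)\ge\frac1{38}\min\Big\{gL,\frac{L^2}\lambda\Big\}.$$
Since also $\ln(KF)\ge\ln K$, we get $\Phi\le40\ln(KF)$. ∎

## V. Efficient Achievable Schemes

### A. Deterministic Caching with User Grouping

For small gains we use the grouping scheme of [3]. We repeat the calculation to account for rounding.

Let $g'=\lceil4g\rceil$ and $K''=g'\lceil N/M\rceil$. Then $K''\le4.5g\cdot1.5N/M\le K$. Split the users into $\lceil K/K''\rceil$ groups of size $K''$, adding dummy users if needed. In each group, run the scheme (1) with $g'$ in place of $t$.

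Each user stores a fraction $g'/K''\le\mu$ of the library. The rate is at most
$$\frac{2K}{K''}\cdot\frac{K''}{g'}\le\frac K{2g}\le\frac{K(1-\mu)}g.$$
Therefore
$$\ln F^*(g)\le\ln\binom{K''}{g'}\le g'\ln\big(e\lceil N/M\rceil\big)=O(gL).\tag{11}$$

### B. The New Uncoordinated Scheme

**Theorem 3.** *There is an absolute constant $C_0$ with the following property. Let $\mu\le1/2$ and $2\le g\le t/64$, and suppose*
$$\ln F\ge C_0\Big(1+\frac L\lambda\Big)^2\Big(\lambda+G\ln\Big(2+\frac G\lambda\Big)\Big).\tag{12}$$
*Then Algorithms 1 and 2 achieve $\mathbb E\big[\max_{\mathbf d}R(\mathcal C,\mathbf d)\big]\le K/(2g)$. In particular, they have gain $g$.*

*Proof.* Every label used by the algorithms has sum at most $n_1=n_0+3B$. With $m=wq$, the number of such labels is
$$V=\binom{m+n_1}{m}.$$
We first bound the rate assuming $F\ge32gV^2$. We then show that (12) implies this assumption. None of the counts below depends on $\mathbf d$.

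**Coded transmissions.** By Lemma 2, each user has at most $F\nu(y)/\gamma$ packets assigned to $y$. So each group needs at most $F/\gamma$ XORs in total. By part 3 of Lemma 1, step 2 of Algorithm 2 has rate at most
$$\Big(1+\frac K{K'}\Big)\frac1\gamma\le\frac1\gamma+\frac K{8g}\le\frac K{4g}.\tag{13}$$

**Uncoded transmissions.** Let $\eta_j$ be the total $P_j$-mass of the pairs that are not safe for $j$. By Lemma 3,
$$\mathbb E[\eta_j]\le(K'-1)\gamma e^{-\Delta}\le\frac{8g}{64g^2}=\frac1{8g}.$$
Under $\nu$, the sum $|x|$ is Poisson with mean $q\Lambda$. Hence
$$1-\nu(\mathcal X)\le e^{(e-1)q\Lambda-n_0}\le e^{-\Delta}\le\frac1{16g}.$$

Rounding down loses at most one packet for each label and one for each pair of labels. By the first claim of Lemma 2, user $j$ therefore stores or is assigned at least
$$F\big(\nu(\mathcal X)-\eta_j\big)-2V^2$$
packets of its file. Since $2V^2/F\le1/(16g)$, step 3 has expected rate at most
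$$K\Big(\frac1{8g}+\frac1{16g}+\frac1{16g}\Big)=\frac K{4g}.$$
Adding (13) gives $K/(2g)$.

**The number of labels.** Let $\beta=1+L/\lambda$. Since $\ln(8/\mu)\le L+\lambda$, we have $B=O(\Delta\beta)$. This gives
$$w=O(\rho\Delta\beta),\qquad q=O(\rho\beta),\qquad\Lambda=O(\Delta\beta/u).$$
Using $\rho\le2e^h$ and $\rho/u=2+1/u\le2+1/h$, we get
$$m=O(\Delta\beta^2e^{2h}),\qquad n_1=O\big(\Delta\beta^2(1+1/h)\big).$$

The function $\binom{m+n}m$ is symmetric and increasing in $m$ and $n$, and its logarithm is at most $m\ln(e(1+n/m))$. Let $A$ be a large enough absolute constant times $\Delta\beta^2$. There are two cases.

- If $h\ge1$, then $n_1\le A$ and $m\le Ae^{2h}$. So $\ln V=O(Ah)=O(\beta^2\lambda)$.
- If $h<1$, then $m\le A$ and $n_1\le A/h$. Since $\Delta=O(G)$, we get $\ln V=O(A\ln(2+1/h))=O\big(\beta^2G\ln(2+G/\lambda)\big)$.

In both cases, (12) implies $F\ge32gV^2$ once $C_0$ is large enough. ∎

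**Remark:** The expectation in Theorem 3 is outside the maximum over demands. So some fixed choice of $\phi_1,\dots,\phi_K$ gives a deterministic scheme with the same guarantee.

### C. Matching the Lower Bound

We now prove the upper bound in Theorem 1. If $gL\le L^2/\lambda$, it follows from (11).

Otherwise $\Phi=\ln K+L^2/\lambda$. Since $\lambda\le\ln K$,
$$\Big(1+\frac L\lambda\Big)^2\lambda\le2\lambda+\frac{2L^2}\lambda\le2\Phi,$$
and Theorem 3 gives the claim. This completes the proof of Theorem 1. ∎

Substituting into Theorem 1 gives the following, as $K\to\infty$.

**Corollary 1.**

1. *Let $N/M=K^\delta$ and $g=t^{1-\epsilon}$, with $\delta,\epsilon\in(0,1)$ fixed. Then*
$$K^{\Omega_\delta(1/\epsilon)}\le KF^*(g)\le K^{O_\delta(\epsilon^{-2}\ln(2/\epsilon))}.$$
2. *Let $N/M=K^\delta$ and $g=t/64$, with $\delta\in(0,1)$ fixed. Then*
$$\Omega_\delta(\ln^2K)\le\ln F^*(g)\le O(\ln^3K\,\ln\ln K).$$
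3. *Let $\ln K\le t\le\exp\big((\ln K)^{o(1)}\big)$ and $g=t/64$. Then $\ln F^*(g)=(\ln K)^{2+o(1)}$.*

**Note:** For $N/M=K^\delta$, the placements studied in [3] have only constant gain at polynomial file size. By part 1 and Theorem 3, independent caches can have gain $t^{1-\epsilon}$, a power of $K$, at polynomial file size.

## VI. Conclusion

For clique cover delivery and gains up to $t^{1-\epsilon}$, we have determined the optimal file size over all uncoded placements, up to a constant factor in $\ln(KF)$. The exponential cost of the gain cannot be avoided while $g$ is below about $\ln(N/M)/\ln t$. Above that point the cost levels off, and an uncoordinated placement attains it.

The result has two limits. First, the bounds need not match when $g=t^{1-o(1)}$. At $g=t/64$ they differ by a factor $O(\ln g\,\ln\ln g)$ in the exponent. In particular, our results do not decide whether polynomial file size gives constant rate at constant $M/N$. Second, the lower bound covers clique covers and the graph-theoretic schemes of [14], but not general linear or nonlinear delivery.
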